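\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\IMM}{\mathrm{IMM}}

\begin{document}
\title{On the barriers for which first passage of a general L\'evy process has a closed formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a L\'evy process $X$ be killed at rate $V(X_t)$, where $V:\R\to[0,\infty]$ is left-continuous. Passage above a level and exit from an interval are special cases. We determine all $V$ for which the law of the killing time is given, for general $X$, by a closed formula, that is, by finitely many convolutions, analytic functions of Fourier transforms and multiplications by arbitrary kernels. They are the step functions with at most one jump and the linear fractional functions of $\e^{\beta x}$. No monotonicity or smoothness of $V$ is assumed. The same method shows that there is no closed formula for one-sided first passage of a Markov additive process with two phases. For the logistic rate an explicit identity is derived for every L\'evy process. The proof embeds iterated matrix multiplication into the Feynman--Kac series, and turns a lower bound for circuits into a functional equation for $V$.
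\end{abstract}

\section{Introduction}
In models for queues, insurance reserves and credit risk, the central quantity is often the time at which a L\'evy process $X$ is stopped by a barrier. The barrier may be a level, the boundary of an interval, or a soft one that stops the process at a rate $V(X_t)$. In each case one would like to express the law of this time through the L\'evy exponent.

For a single level this can be done for every L\'evy process, by the identities of Spitzer \cite{Sp}, Baxter and Donsker \cite{BD} and Pecherskii and Rogozin \cite{PR}. It can also be done for $V(x)=\e^{\beta x}$, which corresponds to the exponential functional; see Patie and Savov \cite{PS}. For the interval, the general theory gives coupled equations or a matrix Riemann--Hilbert problem \cite{Ke,Fo}. For general $V$ it gives integral equations, even if the jumps have one sign \cite{LP}. Explicit results have therefore been sought in special classes, such as the phase-type \cite{AAP} and meromorphic \cite{KKP} processes. Pistorius \cite{Pi} approached the general process through the dense phase-type class, which he embedded into Markov additive processes whose matrix Wiener--Hopf factorisation is computed by iteration. These works leave open which barrier problems can be solved without approximation or iteration.

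In this paper we answer that question for all left-continuous $V$. A closed formula exists if and only if $V$ is a step function with at most one jump, or a linear fractional function of $\e^{\beta x}$ (Theorem \ref{main}). Thus the solvable barriers are the logistic ones and their limits, the level and the exponential. Even the level ceases to be solvable once the process is modulated by two phases (Theorem \ref{map}).

A statement of this kind needs a definition of `closed formula', which is given in Section \ref{closed}. It admits any fixed number of operations of the kind that occur in the classical identities, in any fixed number of variables and with arbitrary kernels. The list of solvable barriers does not change if one admits all circuits of bounded depth and polynomial size, and their limits. The results do not exclude series of integrals of growing dimension, determinants of unbounded order, or formulas for special classes of processes.

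The external input is the lower bound of Limaye, Srinivasan and Tavenas \cite{LST} for iterated matrix multiplication, in the form given by Andrews and Forbes \cite{AF}. The closest earlier result that we know is due to Ferman \cite{Fe}, who showed that Hankel determinants have no small circuits of bounded depth. It is related to the special case of an interval, where the exit problem of a lattice walk is a Toeplitz system. For general $V$ we use a different reduction, based on nested commutators. We combine it with regularity methods for functional equations in the style of J\'arai \cite{Ja}, and with Weierstrass' continuation argument for algebraic addition theorems. The solution in the logistic case adapts Cherskii's treatment of the `equation of smooth transition' \cite{Ch}.

Section \ref{prel} contains the definitions. Section \ref{solv} states the results and derives the explicit formulas. The embedding of matrix products is constructed in Section \ref{emb}, and the classification is completed in Section \ref{class}.

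\section{Preliminaries}\label{prel}
\subsection{Barriers}
Let $X$ be a L\'evy process with exponent $\kappa(z)=\log\E_0[\e^{zX_1}]$, $\Re z=0$, where $\E_x$ refers to $X_0=x$. A \emph{barrier} is a left-continuous function $V:\R\to[0,\infty]$. Its passage time is
\[
\zeta=\inf\Big\{t\ge0:\int_0^tV(X_u)\dd u>e(1)\Big\},
\]
where $e(q)$ is an independent exponential time with rate $q$. If $V=0$ on $(-\infty,a]$ and $V=\infty$ on $(a,\infty)$, then $\zeta$ is the first passage time above $a$.

A formula for general $X$ must in particular cover compound Poisson processes whose jump measure $\nu$ has finite support. We allow $\nu$ an atom at $0$, which does not affect $X$. Put $s=q+\nu(\R)$, so that $q-\kappa(z)=s-\int\e^{zy}\nu(\dd y)$. Decomposing according to the number of jumps gives $q^{-1}(1-\E_x[\e^{-q\zeta}])=\sum_{d\ge0}R_d(x,s)$, where
\begin{equation}\label{Rd}
R_d(x,s)=\int\prod_{i=0}^d\frac1{s+V(x+y_1+\dots+y_i)}\,\nu(\dd y_1)\cdots\nu(\dd y_d).
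\end{equation}

\subsection{Closed formulas}\label{closed}
Fix $r\ge1$. A \emph{term} is a formal power series $\mu=\sum_j\varepsilon^j\mu_j$ whose coefficients are finitely supported complex measures on $\R^r$, with $\mu_0=c\delta_0$ for a number $c$ that does not depend on $\nu$. The first term is $\varepsilon\nu$, placed on the first axis. New terms are formed from earlier ones as follows.
\begin{itemize}
\item[(F1)] Substitute earlier terms into a power series in several variables, centred at their numbers $c$, with convolution as the product.
\item[(F2)] Take the image of a term under a linear map of $\R^r$.
\item[(F3)] Multiply a term $\mu(\dd y)$ by $m(y,t)$. Here $t$ is the total mass of an earlier term, and $m(y,\cdot)$ is a power series, centred at the constant coefficient of $t$, that depends arbitrarily on $y$.
\end{itemize}
On Fourier transforms, (F1) acts as an arbitrary analytic function, such as a quotient, exponential or logarithm. Operation (F3) includes restriction to a half-line (the Cauchy projection), shifts of the Fourier variable and differentiation. Together with (F2) it includes integration against any kernel.

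We say that $V$ \emph{has a closed formula} if there are $r$ and $L$ with the following property. For every $x\in\R$ and $s>0$, some sequence of at most $L$ operations produces, for all $\nu$, a term of total mass $\sum_d\varepsilon^dR_d(x,s)$. The operations may depend on $V$, $x$ and $s$ in any way, but not on $\nu$. No convergence is required.

\subsection{Circuits}
A \emph{circuit} computes a polynomial from variables and complex constants, using gates that form linear combinations or products of any number of inputs. Its \emph{size} is the number of edges, and its \emph{depth} is the largest number of product gates on a path. For a given finite set of variables, let $\cC(\Delta,\sigma)$ be the closure of the set of polynomials computed in depth at most $\Delta$ and size at most $\sigma$. That set is a finite union of images of polynomial maps, so $\cC(\Delta,\sigma)$ is an algebraic set. Linear combinations and linear substitutions do not increase the depth.

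Let $\IMM_{N,d}$ be the $(1,1)$ entry of the product of $d$ matrices of size $N\times N$ whose entries are distinct variables. By \cite{LST} and \cite[Section 6]{AF}, circuits of depth $\Delta$ that approximate it have size at least $N^{d^{\exp(-O(\Delta))}}$ when $d\le(\log N)/100$. We use this in the following form.

\begin{Prop}[\cite{LST,AF}]\label{lst}
For every $\Delta$ there is $\eta>0$ such that $\IMM_{N,d}\notin\cC(\Delta,N^{d^\eta})$ whenever $d$ is large enough and $N$ is large enough in terms of $d$.
\end{Prop}

A \emph{box} is a set $B=\prod_{i=1}^k\{-N_i,\dots,N_i\}$ with all $N_i\ge1$. We write $dB$ for its $d$-fold sum, so that $|dB|\le d^k|B|$. A \emph{grid} is a family $z_n=x+\langle n,y\rangle$, $n\in dB$, where $x\in\C$, $y\in\C^k$ and $\langle n,y\rangle=\sum n_iy_i$. For fixed $d$ and $B$, the grids contained in a convex open set form a convex open subset of $\C^{k+1}$.

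\section{Solvable barriers}\label{solv}
If $\nu=\sum_{n\in B}p_n\delta_{\langle n,y\rangle}$ with $y\in\R^k$, then $R_d(x,s)$ is a polynomial in the rates $p_n$.

\begin{Thm}\label{main}
For a barrier $V$ the following are equivalent.
\begin{itemize}
\item[(i)] $V$ has a closed formula.
\item[(ii)] There are constants $\Delta$, $C$ and $c_{d,k}$ such that $R_d(x,s)\in\cC(\Delta,c_{d,k}|B|^C)$ for all $x,s,d,k$, all boxes $B\subset\Z^k$ and all $y\in\R^k$.
\item[(iii)] Either $V$ is constant on $(-\infty,a]$ and on $(a,\infty)$ for some $a$, or
\begin{equation}\label{mob}
V(x)=\frac{a_0+a_1\e^{\beta x}}{b_0+b_1\e^{\beta x}},\qquad \beta>0,\quad a_i,b_i\ge0,\quad a_0b_1\ne a_1b_0 .
\end{equation}
\end{itemize}
\end{Thm}

\begin{Ex}
There is no closed formula for the exit time from an interval $(a,b]$, nor for the time spent in it. There is none for the rates $x\vee0$, $x^2$, $\cosh x$ and $\e^x+\e^{2x}$. There is one if $V$ is the logistic distribution function, but not if it is the normal distribution function.
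\end{Ex}

Next consider a Markov additive process with phases $0$ and $1$. In phase $i$ it jumps with finitely supported intensity measure $\nu_i$ and is killed at rate $s-\nu_i(\R)$. The phase changes at every jump. From phase $0$, the mean time until killing or passage above $0$ is $\sum_dR_d(x,s)$, where \eqref{Rd} is taken with the barrier of the level $0$ and the alternating measures $\nu_0,\nu_1,\nu_0,\dots$. Closed formulas are defined as before, with first terms $\varepsilon\nu_0$ and $\varepsilon\nu_1$.

\begin{Thm}\label{map}
This first passage problem has no closed formula.
\end{Thm}

Up to reflection, translation and an additive constant, the bounded barriers \eqref{mob} are $V(x)=\lambda/(1+\e^{-\beta x})$ with $\lambda>0$. For these we give the formula for an arbitrary L\'evy process. For $q>0$ and $-\beta\le\Re z\le0$ put
\[
\Lambda(\dd y)=\int_0^\infty\frac{\e^{-qt}-\e^{-(q+\lambda)t}}t\,\mathbb P_0(X_t\in\dd y)\,\dd t,
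\qquad
\Xi(z)=\int_\R\frac{\e^{zy}-1}{1-\e^{-\beta y}}\,\Lambda(\dd y).
\]
The measure $\Lambda$ is finite, and the last integrand is read as $z/\beta$ at $y=0$.

\begin{Thm}\label{logi}
Let $V(x)=\lambda/(1+\e^{-\beta x})$. For every L\'evy process and $0<\theta<\beta$,
\[
\E_x\big[\e^{-q\zeta-\theta X_\zeta};\zeta<\infty\big]
=\frac\lambda{2\beta}\int_\R
\frac{\exp\{itx+\Xi(it)-\Xi(-\theta)\}}{(q+\lambda-\kappa(it))\sin(\pi(\theta+it)/\beta)}\,\dd t .
\]
\end{Thm}
As $\beta\to\infty$, the function $\e^{\Xi(it)}$ tends to $\varphi_q^+(it)/\varphi^+_{q+\lambda}(it)$, where $\varphi_q^+(z)=\E_0[\exp(z\sup_{t\le e(q)}X_t)]$ is the Wiener--Hopf factor.

\begin{proof}[Proof of Theorem \ref{logi}]
Let $u(\dd y)=\E_x\int_0^\zeta\e^{-qt}\one_{\{X_t\in\dd y\}}\dd t$. The discounted law of $X_\zeta$ is $Vu$, and we write $K(z)=\int\e^{zy}V(y)u(\dd y)$. Since $\lambda u=(1+\e^{-\beta y})Vu$, the function $K$ is bounded and continuous on $-\beta\le\Re z\le0$ and analytic inside. For $\Re z=0$, the Markov property at $\zeta$ gives
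\[
\frac{\e^{zx}}{q-\kappa(z)}=\frac{K(z)+K(z-\beta)}\lambda+\frac{K(z)}{q-\kappa(z)}.
\]
By Frullani's integral, $\Xi(z)-\Xi(z-\beta)=\int\e^{zy}\Lambda(\dd y)=\log\frac{q+\lambda-\kappa(z)}{q-\kappa(z)}$. Hence $H=\e^\Xi K$ satisfies
\[
H(z)+H(z-\beta)=\frac{\lambda\e^{zx+\Xi(z)}}{q+\lambda-\kappa(z)},\qquad\Re z=0.
\]
In the strip, the integrand of $\Xi$ is $O(1)$ for $|y|\ge1$ and $O(|z|\wedge|y|^{-1})$ for $0<|y|<1$, and its real part is bounded at $y=0$. So $\Re\,\Xi(z)=o(|z|)$ by dominated convergence. We may therefore integrate $H(z)/\sin(\pi(z+\theta)/\beta)$ around the strip. The only pole is $-\theta$, and we get
\[
\int_{i\R}\frac{H(z)+H(z-\beta)}{\sin(\pi(z+\theta)/\beta)}\,\dd z=2i\beta H(-\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (iii)$\Rightarrow$(i)]
The series $\sum\varepsilon^dR_d$ is the total mass of the unique formal solution $u$ of
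\[
u(\dd y)=\frac{g(\dd y)}{s+V(x+y)},\qquad g=\delta_0+\varepsilon\nu*u .
\]
Below, products and functions of terms are meant in the sense of convolution.

Let $V$ be a step with values $V_-$ and $V_+$. Let $g_-$ and $g_+$ be the restrictions of $g$ to $y\le a-x$ and $y>a-x$. With $P_\pm=\delta_0-\varepsilon\nu/(s+V_\pm)$ we have $P_-g_-+P_+g_+=\delta_0$. Split $\log(P_-/P_+)=l_-+l_+$ into its parts on $y\le0$ and $y>0$. Then
\[
\e^{l_-}g_-+\e^{-l_+}g_+=\e^{-l_+}/P_+ .
\]
The summands on the left are carried by $y\le a-x$ and $y>a-x$, so they are the restrictions of the right side. This gives $g_\pm$, and hence $u$.

Let $V$ be as in \eqref{mob}, and absorb $\e^{\beta x}$ into $a_1$ and $b_1$. Multiplication by $\e^{\beta y}$ is an automorphism $\tau$ of the convolution algebra. With $P_i=(sb_i+a_i)\delta_0-b_i\varepsilon\nu$ the equation becomes $P_0u+\tau(P_1u)=(b_0+b_1)\delta_0$. Write $\log(P_0/P_1)=\rho\delta_0+\tau\phi-\phi$, where $\rho$ is the mass at $0$ and $\phi$ is the remainder divided by $\e^{\beta y}-1$. Then $Y=\e^{-\phi}P_1u$ satisfies
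\[
(\e^\rho+\e^{\beta y})\,Y(\dd y)=(b_0+b_1)\,\e^{-\tau\phi}(\dd y).
\]
So $Y$ is obtained by (F3), and $u=\e^\phi Y/P_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i)$\Rightarrow$(ii)]
We work modulo $\varepsilon^{d+1}$. For $A\subset\{1,\dots,L\}$, let $v_A$ be the image of the first basis vector under the linear maps used at the steps in $A$, composed in order. Consider the homomorphism $(n_A)_A\mapsto\sum_A\langle n_A,y\rangle v_A$ from $(\Z^k)^{2^L}$ to $\R^r$.

By induction, the $j$th coefficient of a term formed in the first $t$ steps is the image of an array on $(jB)^{2^L}$ that uses only the coordinates $A\subset\{1,\dots,t\}$. Indeed, (F2) at step $t$ relabels $A$ as $A\cup\{t\}$, (F3) multiplies by the value of $m$ at the image point, and (F1) can be carried out on the arrays.

Each array has at most $|dB|^{2^L}$ entries. After a discrete Fourier transform of that size, (F1) evaluates at each frequency polynomials whose degree and number of variables are bounded in terms of $d$ and $L$. The same is true of (F3), without the transform. So each step costs depth $1$ and size $c_{d,k}|B|^{2^{L+1}}$.
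\end{proof}

The rest of the paper proves (ii)$\Rightarrow$(iii) and Theorem \ref{map}.

\section{Embedding of matrix products}\label{emb}
Let $W(z)$, $z\in\Omega\subset\R$, be diagonal complex matrices indexed by a finite set or by $\Z$, and let $\cM$ be a finite set of band matrices. Limits and continuity are meant entrywise. Call $(W,\cM)$ \emph{shallow} if there are $\Delta$, $C$, $c_{d,k}$ such that, for every grid in $\Omega$, all entries of
\begin{equation}\label{sys}
\sum p_{M_1,n_1}\cdots p_{M_d,n_d}\;M_1W(z_{n_1})M_2W(z_{n_1+n_2})\cdots W(z_{n_1+\dots+n_{d-1}})M_d
\end{equation}
lie in $\cC(\Delta,c_{d,k}|B|^C)$. The sum is over $M_i\in\cM$ and $n_i\in B$ with $n_1+\dots+n_d=0$, and the $p_{M,n}$ are variables.

Assume that $\Omega$ is residual in a neighbourhood of $0$ and that $W$ is continuous on $\Omega$. A \emph{probe} is a sequence of complex measures $\mu_j$ on $\Omega\cap(-\Omega)$, each with at most two atoms, whose supports shrink to $0$, and such that
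\begin{gather*}
\sup_j\int\big(1+|W_{mm}(u)|+|W_{mm}(-u)|\big)\,|\mu_j|(\dd u)<\infty\quad\text{for each }m,\\
\mu_j(\R)\to0,\qquad\int W(\pm u)\,\mu_j(\dd u)\to S_\pm
\end{gather*}
for some diagonal matrices $S_\pm$. For example, $\delta_u-\delta_{-u}$ probes a jump and $u\delta_u$ probes a simple pole. A probe defines the bracket
\[
\{A,A'\}=AS_+A'+A'S_-A .
\]
A \emph{bracket monomial} is a binary tree with elements of $\cM$ at its leaves, evaluated by applying the bracket at each internal vertex.

\begin{Prop}\label{embed}
Suppose that, for some probe and some $h_0$, there is for every $K$ a non-zero bracket monomial with at least $2^K$ leaves and height at most $K+h_0$. Then $(W,\cM)$ is not shallow.
\end{Prop}

\begin{proof}
Suppose that it is shallow. Fix a non-zero bracket monomial with $d\ge2$ leaves and height $H$. We show that $\IMM_{N,d}\in\cC(\Delta,cN^{CH})$, where $c$ does not depend on $N$. Since we may take $d$ arbitrarily large with $H\le\log_2d+h_0$, this contradicts Proposition \ref{lst}.

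\emph{The steps.} Number the leaves $1,\dots,d$ from the left, and let $M_t$ be the matrix at leaf $t$. Identify a vertex with the interval $I$ of leaves below it. For each $t<d$ there is exactly one internal vertex whose left child ends with $t$; let $h(t)$ be its distance from the root. Note that $h(t-1)\ne h(t)$.

Take a grid with base point $x$, generators $u_1,\dots,u_{d-1},\lambda_0,\dots,\lambda_{H-1}$, and box
\[
B=\{-1,0,1\}^{d-1}\times\{-N,\dots,N\}^H .
\]
Using one long direction for each level of the tree, as in Savitch's recursion \cite{Sa}, keeps $|B|$ of order $N^H$. For $1\le i,j\le N$ give leaf $t$ the step
\[
y_t=(u_t+j\lambda_{h(t)})-(u_{t-1}+i\lambda_{h(t-1)}).
\]
The first bracket and the index $j$ are omitted if $t=d$, and the second bracket and $i$ if $t=1$. These steps correspond to distinct points of $B$. Call the variable of this step, taken with the matrix $M_t$, $\xi^t_{ij}$. Set all other variables in \eqref{sys} to zero, and keep the part that is linear in each group $\xi^t$. By inclusion and exclusion, this part is a signed sum of $2^d$ specialisations of \eqref{sys}.

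Fix a monomial $\xi^1_{j_1}\xi^2_{i_1j_2}\cdots\xi^d_{i_{d-1}}$. It determines the steps $y_t$, and we put $y_J=\sum_{t\in J}y_t$. For a vertex $I$ define the linear form $\delta(I)$ and the matrix $G_I(z)$ by
\begin{align*}
\delta(I)&=\sum_{t:\ t,t+1\in I}(j_t-i_t)\lambda_{h(t)},\\
G_I(z)&=\sum_\pi M_{\pi_1}W(z+y_{\pi_1})M_{\pi_2}W(z+y_{\pi_1}+y_{\pi_2})\cdots M_{\pi_{|I|}},
\end{align*}
where $\pi$ runs over the orderings of $I$. The coefficient of the monomial is $G_{\rm root}(x)$ if $\delta({\rm root})=0$, and zero otherwise. Observe that $y_J$ involves $u_t$ if and only if $J$ contains exactly one of $t$ and $t+1$.

\emph{The limits.} We remove the parameters one at a time, in the following order: $x$; then $\lambda_0$ and the $u_t$ with $h(t)=0$; then $\lambda_1$ and the $u_t$ with $h(t)=1$; and so on. The parameters $x$ and $\lambda_h$ are removed by letting them tend to $0$. A parameter $u_t$ is removed by integrating it against $\mu_j$ and letting $j\to\infty$. Removed parameters are afterwards read as $0$.

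Restrict all parameters to an interval around $0$ so small that their integer combinations with coefficients of modulus at most $dN$ stay in the neighbourhood where $\Omega$ is residual. Call the remaining parameters \emph{generic} if all their non-trivial combinations of this kind lie in $\Omega$. If the later parameters are generic, a residual set of values of the current one makes the whole list generic. Limits are taken through such values. By continuity of $W$, the atoms of the probe can be moved to such values without changing $S_\pm$. Each removal is a limit of linear combinations of at most two polynomials. Hence, provided the limits exist, all entries stay in $\cC(\Delta,cN^{CH})$.

We claim that just before $\lambda_h$ is removed the coefficient of our monomial is as follows. It is zero unless $\delta(I)=0$ for all vertices $I$ at distance at most $h$ from the root. In that case it is the value of the tree cut off at distance $h$, with $G_I(0)$ placed at each vertex $I$ at that distance. For $h=0$ this follows by continuity, since every argument $y_J$ in $G_{\rm root}(0)$ involves some $u_t$ and so lies in $\Omega$.

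Assume the claim for $h$. For the same reason, each $G_I(0)$ is continuous as $\lambda_h\to0$. Let $I$ be an internal vertex at distance $h$ with $\delta(I)=0$, let $I'$ and $I''$ be its children, and let $u$ be its parameter $u_t$. Then $\delta':=\delta(I')=-\delta(I'')$, and now $y_{I'}=u+\delta'=-y_{I''}$. Separating the orderings that begin with the whole of $I'$ or the whole of $I''$, we get
\begin{align*}
G_I(0)={}&G_{I'}(0)\,W(u+\delta')\,G_{I''}(u+\delta')\\
&+G_{I''}(0)\,W(-u-\delta')\,G_{I'}(-u-\delta')+(\text{other orderings}).
\end{align*}
Apart from the two displayed factors, every $W$ has an argument $y_J$ with $\emptyset\ne J\subsetneq I$ and $J\ne I',I''$. Such a $y_J$ involves some $u_t$ with $h(t)>h$, so this factor converges as $u\to0$.

If $\delta'\ne0$, the two displayed factors converge as well, and the probe gives $0$. If $\delta'=0$, the probe annihilates the other orderings and gives $\{G_{I'}(0),G_{I''}(0)\}$. The parameter $u$ occurs at no other vertex at distance $h$, and the bracket is bilinear. This proves the claim for $h+1$.

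Finally, $G_{\{t\}}=M_t$, and all the $\delta(I)$ vanish if and only if $i_t=j_t$ for all $t$. So the last limit is $\IMM_{N,d}$ times our bracket monomial, which has a non-zero entry.
\end{proof}

\begin{Cor}\label{lie}
Suppose that a probe has $S_+=-S_-=S$, and let $\Pi$ be the projection onto the coordinates where $S\ne0$. Suppose that the Lie algebra generated by the matrices $SM\Pi$, $M\in\cM$, contains elements $E$ and $F$ that preserve a coordinate plane and act on it as non-zero multiples of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Then $(W,\cM)$ is not shallow.
\end{Cor}

\begin{proof}
On the plane, each of $E$, $F$, $[E,F]$ is a non-zero multiple of a commutator of two of them. So for every $K$ there is a non-zero commutator monomial in these three elements whose tree is complete of height $K$. Each of the three is a linear combination of commutator monomials in the generators, of height at most some $h_0$. Expanding, we find a non-zero commutator monomial in the generators with at least $2^K$ leaves and height at most $K+h_0$. Since $S\{A,A'\}\Pi=[SA\Pi,SA'\Pi]$, the corresponding bracket monomial is non-zero.
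\end{proof}

\subsection{Tame functions}
For $\omega:dB\to\C$ and $b\in dB$ put
\[
F_{d,b}(\omega)=\sum_{\substack{n_1,\dots,n_d\in B\\ n_1+\dots+n_d=b}}p_{n_1}\cdots p_{n_d}\prod_{i=1}^{d-1}\omega(n_1+\dots+n_i).
\]
Given constants $\Delta$, $C$, $c_{d,k}$, let $\cW=\cW_{d,B}$ be the set of maps $\omega$ from $dB$ to the Riemann sphere such that $F_{d,b}(g\circ\omega)\in\cC(\Delta,c_{d,k}|B|^C)$ for all $b$ and all M\"obius maps $g$ for which $g\circ\omega$ is finite. A function $f$ on $\Omega\subset\C$ is \emph{tame} if $(f(z_n))_n\in\cW$ for every grid in $\Omega$.

The set $\cW$ is closed and invariant under M\"obius maps. It also obeys a \emph{continuation principle}: if $\omega(t)$ is meromorphic in $t$, in the sense of a holomorphic map into a product of spheres, on a domain of $\C^m$, and lies in $\cW$ for a non-empty open set of real or complex $t$, then it lies in $\cW$ for all $t$. Indeed, if $g\circ\omega(t)$ is finite for one $t$, it is finite on a connected dense open set, and there the identity theorem applies to the equations defining $\cC$.

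\begin{Lemma}\label{tame}
If (ii) holds, the constants can be chosen so that $V$ is tame.
\end{Lemma}

\begin{proof}
Let $\omega(n)=1/(s+V(z_n))$, where $z_n=x+\langle n,y\rangle$ for all $n\in\Z^k$. For $d\ge2$,
\begin{equation}\label{FR}
\sum_bF_{d,b}(\omega)=\Big(\sum_{n\in B}p_nR_{d-2}(z_n,s)\Big)\sum_{n\in B}p_n .
\end{equation}
To isolate one $b$, replace $p_n$ by $\chi(n)p_n$ and average against $\overline{\chi(b)}$ over the characters $\chi$ of $\prod_i\Z/(2dN_i+1)$.

Next, $F_{d,b}(\omega+c)$ is the part of degree $d$ in $p$ of $\sum_{m\le d}F_{m,b}(\omega)$, taken for the box $dB$ and evaluated at the rates $\sum_{i=1}^dc^{i-1}p^{*i}$. These rates are computed by a discrete Fourier transform, and the part of degree $d$ by interpolation. All these operations change $\Delta$ and $C$ by amounts that do not depend on $d$ or $k$.

So, with new constants, $F_{d,b}\big((g(V(z_n)))_n\big)\in\cC(\Delta,c_{d,k}|B|^C)$ for all $g(v)=c_1/(s+v)+c_2$ with $c_1,c_2\in\C$ and $s>0$. The dependence on $s$ is rational and $\cC$ is algebraic, so the same holds for all complex $s$ that give finite values. These maps $g$ are dense in the M\"obius group.
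\end{proof}

\begin{proof}[Proof of Theorem \ref{map}]
Suppose there is a closed formula. Exchanging $\nu_0$ and $\nu_1$ gives one for the other initial phase, and the proof of (i)$\Rightarrow$(ii) applies to both. Let $W(z)=s^{-1}\one_{\{z\le0\}}I$ for $z\neq0$, and let $\cM$ consist of the two off-diagonal $2\times2$ matrix units. Identity \eqref{FR}, with alternating rates, and the average over characters show that $(W,\cM)$ is shallow. But the probe $\delta_{1/j}-\delta_{-1/j}$ has $S=-s^{-1}I$, contrary to Corollary \ref{lie}.
\end{proof}

From now on we assume (ii) and fix the constants of Lemma \ref{tame}. A finite tame function $f$ gives shallow systems in two ways. The first is the scalar system $W(z)=f(a+z)$, $\cM=\{1\}$. The second, for $a,\ell\in\C$, is the \emph{phase system}
\begin{equation}\label{phase}
W(z)=\mathrm{diag}\big(f(a+m\ell+z)\big)_{m\in\Z},\qquad\cM=\{T_{-1},T_0,T_1\},
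\end{equation}
on the set of real $z$ for which it is defined. Here $T_i$ has ones at the places $(m,m+i)$ and zeros elsewhere. This system is shallow because the non-zero entries of \eqref{sys} are polynomials $F_{d,b}$ for grids with the extra generator $\ell$ and the box $\{-1,0,1\}\times B$.

\begin{Cor}\label{scalar}
Let $f$ be real, tame and continuous on a set $\Omega\subset\R$ that is residual near $a$.
\begin{itemize}
\item[(a)] If $f\ge0$, then $f$ is bounded near $a$.
\item[(b)] If $f$ is bounded, then $f(a+u)+f(a-u)$ has a limit as $u\to0$ with $a\pm u\in\Omega$.
\end{itemize}
\end{Cor}

\begin{proof}
By Proposition \ref{embed}, every probe of the scalar system has $S_++S_-=0$. If (a) fails, there are $u_j\to0$ with $a\pm u_j\in\Omega$ and $f(a+u_j)\to\infty$. A subsequence of $\delta_{u_j}/(f(a+u_j)+f(a-u_j))$ is then a probe with $S_++S_-=1$. If (b) fails, take $u_j,u_j'\to0$ along which the sum has different limits, and use a subsequence of $\delta_{u_j}-\delta_{u_j'}$.
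\end{proof}

\begin{Lemma}\label{deg}
Let $(z_n)$ be a grid, and let $f$ and $f_n$, $n\in dB$, be meromorphic on a domain. Suppose that $(f_n(c+tz_n))_n\in\cW$ for every $c$ in the domain and all small $t$. Then $(\one_{\{f_n=f\}})_n\in\cW$. If $f$ is not constant and no $z_n$ is zero, then also $(\one_{\{f_n=f\}}/z_n)_n\in\cW$.
\end{Lemma}

\begin{proof}
Choose $c$ at which all the functions are finite, $f_n(c)\ne f(c)$ whenever $f_n\ne f$, and $f'(c)\ne0$ if $f$ is not constant. For the first claim take $t=0$, apply the map $v\mapsto\eta/(v-f(c)+\eta)$ and let $\eta\to0$. For the second apply $v\mapsto tf'(c)/(v-f(c))$ and let $t\to0$.
\end{proof}

\section{Classification}\label{class}
Put $w=1/(1+V)$. This function is tame and left-continuous, with values in $[0,1]$. In particular it has at most countably many discontinuities.

\subsection{Regularity}
\begin{Lemma}
There are $N\ge1$ and a non-zero real polynomial $P$ such that, for all real $x$ and $h$,
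\begin{equation}\label{fe}
P\big(w(x),w(x+h),\dots,w(x+Nh)\big)=0 .
\end{equation}
\end{Lemma}

\begin{proof}
By Corollary \ref{scalar}(a), the function $1/|z|$ is not tame. So for some $d$, $B$, $b$ and some finite $\omega$, the polynomial $F_{d,b}(\omega)$ lies outside the algebraic set $\cC(\Delta,c_{d,k}|B|^C)$. Hence a non-zero polynomial vanishes on all finite elements of $\cW_{d,B}$. Apply it to the values of $w$ on grids with $y=h(1,m,\dots,m^{k-1})$, where the integer $m$ is so large that the points are distinct for $h\neq0$, and take the real or imaginary part.
\end{proof}

\begin{Prop}\label{reg}
The function $w$ is real analytic on a dense open set $U$.
\end{Prop}

\begin{proof}
\emph{Step 1: every open interval contains one on which $w$ is monotone.} Suppose this fails for some interval. After replacing $w$ by $-w$ if necessary, the interval contains $z_1<z_2<z_3$ with $w(z_2)<w(z_1)\wedge w(z_3)$. For small $\eta$, left-continuity gives $w>w(z_2)+\eta$ on $(z_1-\eta,z_1]$ and on $(z_3-\eta,z_3]$. So the infimum $m$ of $w$ over $I=(z_1-\eta,z_3)$ is approached along a sequence that converges to some $a\in I$.

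As $w$ is constant on no subinterval, $\{w>m\}$ is dense in $I$. By left-continuity it contains a dense open subset of $I$. On the continuity points in that subset, $1/(w-m)$ is tame and positive. By left-continuity again, it is unbounded near $a$. This contradicts Corollary \ref{scalar}(a).

\emph{Step 2: smoothness.} Let $w$ be monotone on an open interval $I$. Consider the non-zero real polynomials for which \eqref{fe} holds on some non-empty open set $O$ of pairs with $h>0$ and $x,x+Nh\in I$. Choose one, $P$, of least degree, and let $J$ index the variables that occur in it. Call $(x,h)$ good if $w$ is continuous at all the $x+jh$.

For $j\in J$, minimality shows that $\partial_jP(w(x),\dots,w(x+Nh))$ vanishes identically on no open subset of $O$. By left-continuity in $x$ it is non-zero at a good point of any such subset, and hence near that point. After shrinking $O$, none of these derivatives vanishes on $O$. The implicit function theorem at a good point now gives, for $(z,h)$ in an open rectangle $Z\times H$,
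\[
w(z)=\Phi\big((w(z+ih))_{i\in J'}\big).
\]
Here $\Phi$ is analytic with bounded first derivatives, and $J'$ is a finite set of non-zero integers.

Fix $z\in Z$. For almost every $h$, the monotone function $w$ is differentiable at all the $z+ih$. So $w$ is differentiable at $z$, and $w'(z)=\sum_iA_i(z,h)w'(z+ih)$ for almost every $h$, where $A_i$ is $\partial_i\Phi$ at the same arguments. Average against a smooth density $\phi$ with compact support in $H$:
\[
w'(z)=\sum_{i\in J'}\frac1{|i|}\int A_i\Big(z,\frac{t-z}i\Big)\,\phi\Big(\frac{t-z}i\Big)\,w'(t)\,\dd t .
\]
Since $w'$ is locally integrable and $w$ is continuous off a countable set, dominated convergence shows that $w\in C^1(Z)$. If $w\in C^m(I)$, the same formula shows that $w\in C^{m+1}(Z)$. Repeating the argument, we find a subinterval on which $w$ is $C^N$.

\emph{Step 3: analyticity.} Choose $P$, $J$ and $O$ as above for this subinterval, and apply $\partial_x^{N-m}\partial_h^m$ to \eqref{fe} for $m=0,\dots,N$. This expresses
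\[
\sum_{j\in J}j^m\,\partial_jP\cdot w^{(N)}(x+jh)
\]
as a polynomial in the $w^{(l)}(x+jh)$ with $l<N$ and $j\in J$. The Vandermonde matrix $(j^m)$ has rank $|J|$, and $\partial_jP\ne0$. So, for fixed $h$, the functions $w(\cdot+jh)$, $j\in J$, solve an analytic system of ordinary differential equations. They are therefore analytic on an interval.
\end{proof}

\subsection{Analytic continuation}
\begin{Prop}\label{germ}
Near any point of $U$, the function $w$ is constant, or agrees with $g(z)$ or $g(\e^{\beta z})$ for a M\"obius map $g$ and some $\beta\in\C\setminus\{0\}$.
\end{Prop}

\begin{proof}
Let $f$ be the holomorphic extension of $w$ to a small disc, and suppose that it is not constant. By the continuation principle $f$ is tame. So is every meromorphic continuation of $f$ along a chain of overlapping convex open sets.

\emph{Step 1: $f$ has only algebraic singularities.} By \eqref{fe}, the germs $f(x),\dots,f(x+Nh)$ in two variables are algebraically dependent. Take $N$ minimal with this property; then $N\ge2$. In a relation between them, the leading coefficient with respect to $f(x+Nh)$ is a non-zero germ. Fix an $x$ at which it does not vanish identically in $h$, and translate this $x$ to $0$. Then $f(Nh)$ is algebraic over $\C(f(h),\dots,f((N-1)h))$.

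Let $\mathcal K_r$ be the field of meromorphic functions on $|z|<r$. If $f$ is algebraic over $\mathcal K_r$, then $f(N\cdot)$ is algebraic over $\mathcal K_{r/(N-1)}$, and so $f$ is algebraic over $\mathcal K_{rN/(N-1)}$. Hence $f$ is algebraic over $\mathcal K_r$ for every $r$.

\emph{Step 2: $f$ is meromorphic on $\C$.} Otherwise, as discs are simply connected, some branch of $f$ has a branch point, which we translate to $0$. Take this branch on the upper half of a small disc. Continue it to the lower half across the positive radius and across the negative radius. This gives different non-constant functions $f_+$ and $f_-$.

Let $(z_n)$ be a real grid in the punctured disc, and move it from the upper half to the lower half by a small vertical translation. The continuation principle gives $(f_{\operatorname{sign}z_n}(z'_n))_n\in\cW$ for every grid $(z_n')$ in the lower half. By Lemma \ref{deg}, the function $\one_{\{z>0\}}/z$ is tame on a punctured interval around $0$. This contradicts Corollary \ref{scalar}(a). So $f$ is meromorphic and tame on $\C$.

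\emph{Step 3: $f$ is injective modulo its group of periods $\Gamma$.} Call a value regular if it is finite and not a critical value of $f$; all but countably many values are regular. Suppose that $f(a_0)=f(a_0')$ with $a_0'-a_0\notin\Gamma$. Since $f$ is open and $\Gamma$ is closed, we may assume that this value is regular. There is then a holomorphic function $\gamma$ on a disc around $a_0$ with $\gamma(a_0)=a_0'-a_0$ and $f(a+\gamma(a))=f(a)$. It is not constant, because $\gamma(a_0)\notin\Gamma$. Let
\[
J=\{k\in\Z:\ f(a+k\gamma(a))=f(a)\text{ identically}\}\supset\{0,1\}.
\]

We claim that there are $j\ne j'$ in $J$ such that neither $2j-j'$ nor $2j'-j$ is in $J$. If $J$ is finite, take its extreme elements. Suppose that $J$ is infinite and the claim is false, and fix distinct $j_1,j_2,j_3\in J$. For each $k\in J$ and each $i$, one of $2k-j_i$ and $2j_i-k$ lies in $J$. Two of the three choices are of the same type. So $J$ contains pairs $k'\ne k''$ with $k'-k''$ bounded and $|k'|\to\infty$. By Hurwitz's theorem, the equations
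\[
\gamma(a)+\frac{a-a_0}{k''}=\frac{k'}{k''}\,\gamma(a_0)
\]
have solutions $a\to a_0$. For these, $a+k''\gamma(a)=a_0+k'\gamma(a_0)$, so $f(a)=f(a_0)$. As $f$ is injective near $a_0$, eventually $a=a_0$. But then $\gamma(a_0)=0$, a contradiction. This proves the claim.

Choose $a_1$ near $a_0$ such that $f(a_1)$ is regular and $f(a_1+k\gamma(a_1))\ne f(a_1)$ for $k=2j-j'$ and $k=2j'-j$. Form the phase system \eqref{phase} of the tame function $1/(f-f(a_1))$, with $a=a_1+j\gamma(a_1)$ and $\ell=(j'-j)\gamma(a_1)$. It is defined off a countable set, and all poles are simple. So the measures $u\delta_u$, along a sequence $u\to0$, form a probe with $S_+=-S_-=S$, where $S=\mathrm{diag}(S_m)$ and $S_m$ is the residue at $a+m\ell$. We have $S_0,S_1\ne0$ and $S_{-1}=S_2=0$. Hence $E=ST_1\Pi$ and $F=ST_{-1}\Pi$ satisfy Corollary \ref{lie} on the coordinates $0$ and $1$. This contradicts shallowness.

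Thus $f$ embeds $\C/\Gamma$ in the sphere, so $\Gamma$ has rank $0$ or $1$. An injective meromorphic function on $\C$ or on $\C\setminus\{0\}$ is a M\"obius map, and the result follows.
\end{proof}

\subsection{Joining the pieces}
\begin{proof}[Proof of Theorem \ref{main}, (ii)$\Rightarrow$(iii)]
For $z\in U$, let $f_z$ be the meromorphic function on $\C$ that agrees with $w$ near $z$. Fix one of these functions, $f$, and put $\chi(z)=\one_{\{f_z=f\}}$. This function is locally constant on $U$. If $(z_n)$ is a grid in $U$, then $(f_{z_n}(z_n'))_n\in\cW$ for all nearby real grids $(z_n')$, and hence for all complex grids. By Lemma \ref{deg}, $\chi$ is tame on $U$. If $f$ is not constant, then $\chi(z)/(z-a)$ is also tame on $U\setminus\{a\}$, for every real $a$.

Let $K$ be the set of points in every neighbourhood of which $\chi$ takes both values. It is closed and disjoint from $U$, and $\chi$ is constant on each component of $\R\setminus K$. Let $a$ be a finite endpoint of such a component. Corollary \ref{scalar}(b) shows that $\chi$ is also constant on the other side of $a$, near $a$. Since $a\in K$, the two constants differ. We say that $\chi$ has a clean jump at $a$.

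Suppose first that some $f_z$ is not constant, and take it as $f$. If $K\ne\emptyset$, then $\chi$ has a clean jump at some $a$. Near $a$, the function $\chi(z)/(z-a)$ is unbounded and of one sign, contrary to Corollary \ref{scalar}(a). So $K=\emptyset$. Thus $w=f$ on $U$, and by left-continuity on $\R$.

With $g$ as in Proposition \ref{germ}, the set $g^{-1}[0,1]$ is a proper closed arc of a circle on the sphere. It cannot contain the real line, the unit circle or a logarithmic spiral. So $w(x)=g(\e^{\beta x})$ with $\beta$ real, and we may take $\beta>0$. Then $V$ is a function of $\e^{\beta x}$ given by a M\"obius map that sends $(0,\infty)$ into $[0,\infty]$. Such a map can be written with non-negative coefficients, which gives \eqref{mob}.

Suppose now that all the $f_z$ are constant. If $K$ has two points, then $\R\setminus K$ has a bounded component $(a,a+\ell)$, and $\chi$ has clean jumps of opposite signs at its ends. The phase system \eqref{phase} of $\chi$ is defined on a residual set. By a diagonal argument it has a probe $\delta_{u_j}-\delta_{-u_j}$, with $S_+=-S_-=S$, all $S_m\in\{0,\pm1\}$, and $S_0=-S_1\ne0$.

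The Lie algebra of Corollary \ref{lie} contains $S=ST_0\Pi$. Commutation with $S$ multiplies the $(m,m')$ entry by $S_m-S_{m'}$, which is $0$ or $\pm2$ on the range of $\Pi$. So polynomials in this operation extract from $ST_1\Pi$ the entries $(m,m+1)$, and from $ST_{-1}\Pi$ the entries $(m+1,m)$, for which $(S_m,S_{m+1})=(S_0,S_1)$. This condition holds for $m=0$ and fails for $m=\pm1$. The two resulting matrices satisfy Corollary \ref{lie} on the coordinates $0$ and $1$, a contradiction.

Hence, for every $f$, the set $K$ has at most one point. So each set $\{z\in U:f_z=f\}$ is $U$ or its intersection with a half-line. These sets partition $U$, so there are at most two of them. By left-continuity, $V$ is constant on $(-\infty,a]$ and on $(a,\infty)$ for some $a$.
\end{proof}

\end{document}
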